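\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath,mathrsfs,mathtools}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\scrI}{\mathscr{I}}
\newcommand{\scrJ}{\mathscr{J}}
\newcommand{\FI}{\mathcal{D}}
\renewcommand*{\mid}{\,\vert\,}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\artanh}{artanh}
\numberwithin{equation}{section}

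\title{The FIR inequality for the Fourier-Cattaneo equation: a proof by duality, and asymptotic limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Montefusco, Sharma and Tse base their variational study of the Fourier-Cattaneo system on the FIR inequality, which bounds entropy and Fisher information by a large-deviation rate functional. We give a short proof of this inequality. The continuity equation is tested once, with the logarithm of a solution to a linear backward equation, so that the curve is never regularised and no chain rule for the entropy is needed. The inequality as originally printed lacks a factor of two; we correct this and determine all admissible constants. We also give short proofs of the diffusive and hyperbolic limits.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

It has been known since the work of Goldstein~\cite{Gol51} and Kac~\cite{Kac74} that a particle which reverses its velocity at random times gives rise to Cattaneo's model of heat conduction~\cite{Cat48}. In one dimension this model is the \emph{Fourier-Cattaneo} (FC) \emph{system}
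\begin{equation}\label{eq:FC}
 \partial_t\rho+\partial_x\omega=0\,,\qquad \partial_t\omega+V^2\partial_x\rho=-2\lambda\,\omega\,.
\end{equation}
Montefusco, Sharma and Tse~\cite{MST} used the large deviations of the particle model to give \eqref{eq:FC} a variational formulation. Their central theorem is an a priori estimate for curves of finite cost, the \emph{FIR inequality}, from which they derive two asymptotic limits by the method of~\cite{DLPS17}. The purpose of this article is to prove that estimate, and both limits, more simply.

\subsection{The stochastic model}
The particle moves on $\T=\R/\Z$ with speed $V>0$ and turns around at rate $\lambda>0$. Its law $\sigma_t$ on $\Omega_V\coloneqq\T\times\{-V,V\}$ solves the \emph{Kac equation}
\[
 \partial_t\sigma+v\,\partial_x\sigma=\iota_\sharp j-j\,,\qquad j=\lambda\,\sigma\,,
\]
where $\iota(x,v)\coloneqq(x,-v)$ and $j$ is the flux of reversals. The uniform probability measure $\pi$ on $\Omega_V$ is stationary, and the moments
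\begin{equation}\label{eq:moments}
 \rho_t(dx)\coloneqq\sum_{v=\pm V}\sigma_t(dx,v)\,,\qquad \omega_t(dx)\coloneqq\sum_{v=\pm V}v\,\sigma_t(dx,v)
\end{equation}
solve \eqref{eq:FC}. In the variational formulation any flux $j$ is allowed, at the cost
\begin{equation}\label{eq:rate}
 \scrI(\sigma,j)\coloneqq\int_0^T\Ent(j_r\mid\lambda\,\sigma_r)\,dr\,.
\end{equation}

\subsection{Outline of results}
After fixing the setting in Section~\ref{sec:var}, we prove in Section~\ref{sec:FIR} that
\begin{equation}\label{eq:FIR}
 \tfrac12\Ent(\sigma_t\mid\pi)+\lambda\int_0^t\FI(\sigma_r\mid\pi)\,dr\le\tfrac12\Ent(\sigma_0\mid\pi)+\scrI(\sigma,j)
\end{equation}
whenever the right-hand side is finite. Here $\FI$ is the Fisher information \eqref{eq:FI}.

This is \cite[Theorem~3.1]{MST}, under the same hypotheses and with one necessary correction. The factors $\frac12$ are missing from the statement there, although they are present in its proof (see the end of Step~2), and without them the inequality is false (Remark~\ref{rem:factor}). Nothing that is true is lost in the correction: Appendix~\ref{sec:constants} shows that our argument gives every valid inequality of this type. In particular, the printed statement holds if $\scrI$ is replaced by $\frac43\scrI$, and $\frac43$ is optimal.

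The missing factors do not affect the limit theorems of~\cite{MST}. In Section~\ref{sec:limits} we prove the compactness results and liminf inequalities for the diffusive limit \cite[Proposition~4.4 to Theorem~4.7]{MST} and the hyperbolic limit \cite[Proposition~4.8 to Theorem~4.10]{MST}. No result of~\cite{MST} is used.

\subsubsection*{\textbf{Novelty}}
The usual route to an FIR inequality is to differentiate the entropy along the curve, that is, to use a multiple of $\log(d\sigma_t/d\pi)$ as a test function. This is the approach of~\cite{HPST20} for Markov chains and of~\cite{MST}. The same computation underlies the closely related entropy-dissipation formulation of linear Boltzmann equations in~\cite{BBB17}. The test function is neither smooth nor bounded, and the work lies in justifying its use. In~\cite{MST} this takes a mollification of $(\sigma,j)$, a comparison of the costs, absolute continuity in total variation, a chain rule, a second regularisation of the logarithm, and two passages to the limit.

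We dispense with these steps by taking a test function that does not depend on the curve. The only quantity differentiated in time, apart from the continuity equation itself, is the squared $L^2$ norm of a $C^1$ function. The ingredients are classical. The dual formulas for entropy and Fisher information are due to Donsker and Varadhan~\cite{DV75}, and the second is also used in~\cite{BBB17}. Logarithms of solutions to backward equations are familiar test functions in dynamical large deviations~\cite{DG87}. Our $L^2$ estimate is an instance of the standard bound on Feynman--Kac semigroups (\cite[Appendix~1]{KL99}, \cite{Wu00}), which is routinely combined with the entropy inequality in the theory of hydrodynamic limits. Our contribution is the observation that together they give both terms on the left of \eqref{eq:FIR} at once, directly from the continuity equation and with optimal constants.

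In the diffusive limit we keep the test functions of~\cite{MST}, but read off compactness, absolute continuity and the liminf inequality from one pair of quadratic estimates. The hyperbolic limit turns out to need neither the FIR inequality nor finite initial entropy.

\subsection{Summary of the notation}
We write $\langle\varphi,\mu\rangle\coloneqq\int\varphi\,d\mu$ and denote the Lebesgue measure on $\T$ by $\calL_\T$. The space $\calP(\mathcal X)$ of probability measures on $\mathcal X$ carries the narrow topology. Subscripts $r,s,t$ indicate time, and a family $(\mu_t)$ is identified with the space-time measure $\mu=\mu_t\,dt$. Smoothness refers to the variables $t$ and $x$. Free transport acts on functions by $(S_r\varphi)(x,v)\coloneqq\varphi(x+rv,v)$.

\section{Continuity equation and variational formulation}\label{sec:var}

\begin{defi}[Continuity equation]
We write $(\sigma,j)\in\CE(0,T;\Omega_V)$ if $\sigma\in C([0,T];\calP(\Omega_V))$, $(j_r)$ is a measurable family of measures on $\Omega_V$ with $\int_0^T|j_r|(\Omega_V)\,dr<\infty$, and
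\[
 \langle\varphi,\sigma_t\rangle-\langle\varphi,\sigma_s\rangle=\int_s^t\bigl(\langle v\,\partial_x\varphi,\sigma_r\rangle+\langle\varphi\circ\iota-\varphi,j_r\rangle\bigr)\,dr
\]
for all $\varphi\in C^1(\Omega_V)$ and $0\le s\le t\le T$.
\end{defi}

The flux in~\cite{MST} has two components $(j^1,j^2)$. Finite cost forces $j^1=v\,\sigma$, so we have kept only $j=j^2$. The identity extends to time-dependent $\varphi\in C^1([0,t]\times\Omega_V)$:
\begin{equation}\label{eq:CE}
 \langle\varphi_t,\sigma_t\rangle-\langle\varphi_0,\sigma_0\rangle=\int_0^t\bigl(\langle(\partial_r+v\,\partial_x)\varphi_r,\sigma_r\rangle+\langle\varphi_r\circ\iota-\varphi_r,j_r\rangle\bigr)\,dr\,.
\end{equation}
Indeed, for a function of $r$ times a function of $(x,v)$ this is the product rule for absolutely continuous functions, and such products span a dense subspace of $C^1$.

The relative entropy is $\Ent(\mu\mid\nu)\coloneqq\langle f\log f-f+1,\nu\rangle$ if $\mu=f\nu$ with $f\ge0$, and $+\infty$ otherwise. We need two facts about it. First, Young's inequality $f\xi\le f\log f-f+e^\xi$ gives
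\begin{equation}\label{eq:Young}
 \langle\xi,\mu\rangle\le\Ent(\mu\mid\nu)+\langle e^\xi-1,\nu\rangle\qquad\text{for all bounded Borel }\xi\,.
\end{equation}
Second, for probability measures on $\Omega_V$ or $\T$ we have the Donsker--Varadhan formula
\begin{equation}\label{eq:DV}
 \Ent(\mu\mid\nu)=\sup\bigl\{\langle h,\mu\rangle:\ h\text{ smooth},\ \langle e^h,\nu\rangle=1\bigr\}\,.
\end{equation}
See \cite[Lemma~1.4.3]{DE97} for continuous $h$; smooth $h$ suffice by uniform approximation.

\section{FIR inequality}\label{sec:FIR}

The \emph{Fisher information} of $\eta\in\calP(\Omega_V)$ is
\begin{equation}\label{eq:FI}
 \FI(\eta\mid\pi)\coloneqq\tfrac12\bigl\langle\bigl(\sqrt{f\circ\iota}-\sqrt f\,\bigr)^2,\pi\bigr\rangle=1-\bigl\langle\sqrt{f\,(f\circ\iota)},\pi\bigr\rangle
\end{equation}
if $\eta=f\pi$, and $+\infty$ if $\eta\not\ll\pi$.

\begin{theorem}[FIR inequality]\label{thm:FIR}
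Let $(\sigma,j)\in\CE(0,T;\Omega_V)$ satisfy $\Ent(\sigma_0\mid\pi)+\scrI(\sigma,j)<\infty$. Then \eqref{eq:FIR} holds for every $t\in[0,T]$.
\end{theorem}

\begin{rem}\label{rem:factor}
To see that the factors $\frac12$ cannot be dropped, run a spatially homogeneous solution backwards: let $f_r=1+\frac{v}{2V}e^{2\lambda(r-T)}$, $\sigma_r=f_r\pi$ and $j_r=\lambda\,(f_r\circ\iota)\,\pi$. Since $\partial_rf=\lambda(f-f\circ\iota)$, the continuity equation holds and
\[
 \frac{d}{dr}\Ent(\sigma_r\mid\pi)=\lambda\bigl\langle(f_r-f_r\circ\iota)\log f_r,\pi\bigr\rangle
 =\lambda\Bigl\langle(f_r\circ\iota)\log\frac{f_r\circ\iota}{f_r},\pi\Bigr\rangle=\Ent(j_r\mid\lambda\,\sigma_r)\,.
\]
Thus $\Ent(\sigma_T\mid\pi)=\Ent(\sigma_0\mid\pi)+\scrI(\sigma,j)$, although $\FI(\sigma_r\mid\pi)>0$ for all $r$.
\end{rem}

The idea of the proof is that both terms on the left of \eqref{eq:FIR} are suprema of linear functionals of $\sigma$, and that a linear functional can be estimated by solving an adjoint equation. For the entropy the supremum is \eqref{eq:DV}. For the Fisher information it runs over the class
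\[
 \calA\coloneqq\bigl\{a=e^{-v\theta/V}:\ \theta\in C^\infty([0,T]\times\T)\bigr\}\,,
\]
whose elements satisfy $a\,(a\circ\iota)=1$. The next two lemmas provide this formula and the solution of the adjoint equation.

\begin{lem}\label{lem:FI}
Let $\sigma\in C([0,T];\calP(\Omega_V))$ with $\sigma_r\ll\pi$ for all $r$, and set $q\coloneqq V^{-1}d\omega/d\rho\in[-1,1]$, with $\rho,\omega$ as in \eqref{eq:moments}. Then
\[
 \int_0^t\FI(\sigma_r\mid\pi)\,dr=\int_{[0,t]\times\T}\bigl(1-\sqrt{1-q^2}\,\bigr)\,d\rho=\sup_{a\in\calA}\int_0^t\langle1-a_r,\sigma_r\rangle\,dr\,.
\]
\end{lem}
\begin{proof}
We have $\sigma(\cdot,\pm V)=\frac12(1\pm q)\rho$. Together with \eqref{eq:FI} this gives the first equality. It also gives
\[
 \int_0^t\langle a_r,\sigma_r\rangle\,dr=\int_{[0,t]\times\T}(\cosh\theta-q\sinh\theta)\,d\rho\,.
\]
The integrand is always at least $\sqrt{1-q^2}$. For $\theta=\artanh(cq)$ with $0<c<1$ it equals $(1-cq^2)/\sqrt{1-c^2q^2}\le\sqrt{1-c^2q^2}$. This $\theta$ is bounded, hence a $\rho$-almost everywhere limit of uniformly bounded smooth functions. The second equality follows by dominated convergence, letting $c\uparrow1$.
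\end{proof}

\begin{lem}\label{lem:back}
Let $t>0$, let $a$ be smooth on $[0,t]\times\Omega_V$, and let $g>0$ be smooth on $\Omega_V$. There is a strictly positive $u\in C^1([0,t]\times\Omega_V)$ such that
\begin{equation}\label{eq:back}
 (\partial_r+v\,\partial_x)u=\lambda\,(a\,u-u\circ\iota)\,,\qquad u_t=g\,.
\end{equation}
\end{lem}
\begin{proof}
Let $M\coloneqq\max a$. The operators $B_sz\coloneqq\lambda(M-a_s)z+\lambda\,z\circ\iota$ and $S_s$ are uniformly bounded on $C^1(\Omega_V)$ and preserve non-negativity. Picard iteration for the linear Volterra equation
\[
 z_r=S_{t-r}\,g+\int_r^tS_{s-r}B_sz_s\,ds\,,
\]
started at $S_{t-r}\,g$, therefore has non-negative increments of size $O(K^n/n!)$ in $C([0,t];C^1(\Omega_V))$, for some $K$. It converges to a solution $z\ge\min g>0$. Differentiating the equation in $r$ shows that $z$ is $C^1$ with $(\partial_r+v\,\partial_x)z_r=-B_rz_r$. Take $u_r\coloneqq e^{\lambda M(r-t)}z_r$.
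\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FIR}]
Fix $t\in(0,T]$, $a\in\calA$, and a smooth $h$ with $\langle e^h,\pi\rangle=1$. Let $u$ solve \eqref{eq:back} with $u_t=e^{h/2}$, and take $\varphi=\log u$ in \eqref{eq:CE}. By \eqref{eq:back} and \eqref{eq:Young}, the two terms of the integrand satisfy
\begin{align*}
 \langle(\partial_r+v\,\partial_x)\varphi_r,\sigma_r\rangle&=\lambda\Bigl\langle a_r-\frac{u_r\circ\iota}{u_r},\sigma_r\Bigr\rangle\,,\\
 \langle\varphi_r\circ\iota-\varphi_r,j_r\rangle&\le\lambda\Bigl\langle\frac{u_r\circ\iota}{u_r}-1,\sigma_r\Bigr\rangle+\Ent(j_r\mid\lambda\,\sigma_r)\,.
\end{align*}
The quotients cancel in the sum, and we are left with
\begin{equation}\label{eq:tested}
 \langle\log u_t,\sigma_t\rangle+\lambda\int_0^t\langle1-a_r,\sigma_r\rangle\,dr\le\langle\log u_0,\sigma_0\rangle+\scrI(\sigma,j)\,.
\end{equation}

It remains to control $u_0$. Put $w\coloneqq\sqrt a\,u$, so that $w\,(w\circ\iota)=u\,(u\circ\iota)$. Since $\pi$ is invariant under translations and under $\iota$,
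\begin{equation}\label{eq:L2}
 \frac{d}{dr}\langle u^2,\pi\rangle=2\lambda\,\langle a\,u^2-u\,(u\circ\iota),\pi\rangle=\lambda\,\langle(w-w\circ\iota)^2,\pi\rangle\ge0\,.
\end{equation}
Hence $\langle u_0^2,\pi\rangle\le\langle e^h,\pi\rangle=1$, and \eqref{eq:Young} with $\xi=2\log u_0$ yields $2\langle\log u_0,\sigma_0\rangle\le\Ent(\sigma_0\mid\pi)$. Inserting this in \eqref{eq:tested},
\[
 \tfrac12\langle h,\sigma_t\rangle+\lambda\int_0^t\langle1-a_r,\sigma_r\rangle\,dr\le\tfrac12\Ent(\sigma_0\mid\pi)+\scrI(\sigma,j)\,.
\]
The choice $a=1$ and \eqref{eq:DV} show that $\Ent(\sigma_t\mid\pi)<\infty$ for every $t$, so Lemma~\ref{lem:FI} applies. Taking the supremum over $h$ and over $a$ gives \eqref{eq:FIR}.
\end{proof}

\section{Asymptotic limits}\label{sec:limits}

We now turn to the two limits. A superscript indicates the parameter that varies.

\subsection{Diffusive limit}
Fix $\alpha>0$, set $\lambda=V^2/(2\alpha)$, and let $V\to\infty$ along a sequence with $V\ge1$. Throughout this subsection, $(\sigma^V,j^V)\in\CE(0,T;\Omega_V)$ satisfy
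\begin{equation}\label{eq:ass}
 \Ent(\sigma_0^V\mid\pi)+\scrI^V(\sigma^V,j^V)\le C\,.
\end{equation}
Besides the moments $\rho^V,\omega^V$ from \eqref{eq:moments}, we consider the space-time measures
\[
 J^V\coloneqq\frac1{V^2}\sum_{v=\pm V}v\,j^V(\cdot,v)\,,\qquad R^V\coloneqq2\alpha J^V-\omega^V.
\]
In~\cite{MST} the velocities are first rescaled to $\pm1$. This leaves \eqref{eq:ass} unchanged and leads to the same measures $\rho^V$, $\omega^V$ and $J^V$.

\subsubsection{A priori estimates}

\begin{lem}\label{lem:apriori}
We have $\Ent(\rho_t^V\mid\calL_\T)\le2C$ for all $t$. For every bounded Borel function $\psi$ on $[0,T]\times\T$,
\begin{align}
 \langle\psi,\omega^V\rangle-\tfrac12\langle\psi^2,\rho^V\rangle&\le2\alpha\,C\,,\label{eq:omega}\\
 \langle\psi,R^V\rangle-\tfrac12e^{\|\psi\|_\infty/V}\langle\psi^2,\rho^V\rangle&\le2\alpha\,\scrI^V(\sigma^V,j^V)\,.\label{eq:R}
\end{align}
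\end{lem}
\begin{proof}
The entropy bound follows from Theorem~\ref{thm:FIR}, since $\Ent(\rho_t^V\mid\calL_\T)\le\Ent(\sigma_t^V\mid\pi)$ by \eqref{eq:DV}. With $q$ as in Lemma~\ref{lem:FI}, the left-hand side of \eqref{eq:omega} is at most
\[
 \tfrac12V^2\langle q^2,\rho^V\rangle\le V^2\bigl\langle1-\sqrt{1-q^2},\rho^V\bigr\rangle=2\alpha\lambda\int_0^T\FI(\sigma^V_r\mid\pi)\,dr\le2\alpha\,C\,,
\]
again by Theorem~\ref{thm:FIR}. Finally, apply \eqref{eq:Young} with $\xi=v\psi/V^2$ and use $e^\xi-1\le\xi+\frac12\xi^2e^{|\xi|}$. After integration in time,
\[
 \langle\psi,J^V\rangle\le\scrI^V(\sigma^V,j^V)+\frac{\lambda}{V^2}\Bigl(\langle\psi,\omega^V\rangle+\tfrac12e^{\|\psi\|_\infty/V}\langle\psi^2,\rho^V\rangle\Bigr)\,,
\]
which is \eqref{eq:R}.
\end{proof}

\subsubsection{Compactness}
We write $(\rho,\omega)\in\CE(0,T;\T)$ if $\rho\in C([0,T];\calP(\T))$ and
\begin{equation}\label{eq:CET}
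 \langle\phi,\rho_t\rangle-\langle\phi,\rho_s\rangle=\int_{(s,t)\times\T}\partial_x\phi\,d\omega\qquad\text{for all }\phi\in C^1(\T),\ 0\le s\le t\le T\,.
\end{equation}
Test functions independent of $v$ show that $(\rho^V,\omega^V)\in\CE(0,T;\T)$.

\begin{prop}\label{prop:compact}
Along a subsequence, $\rho^V\to\bar\rho$ in $C([0,T];\calP(\T))$, while $\omega^V\to\bar\omega$ and $J^V\to\bar J$ narrowly, both on $[0,T]\times\T$ and on $(0,T)\times\T$. Moreover, $(\bar\rho,\bar\omega)\in\CE(0,T;\T)$ and $\bar\rho_t\ll\calL_\T$ for every $t$.
\end{prop}
\begin{proof}
Let $\mu^V$ stand for $\omega^V$ or $R^V$, and let $k>0$. In Lemma~\ref{lem:apriori} take $\psi=\pm k$ on $[s,t]\times\T$, according to the sign of $\mu^V$, and $\psi=0$ elsewhere. This gives
\[
 |\mu^V|([s,t]\times\T)\le\frac{2\alpha\,C}{k}+\frac{k\,e^k}{2}\,(t-s)\,.
\]
So $\omega^V$ and $R^V$, and hence $J^V$, are bounded in total variation and have uniformly small mass on short time intervals. By the first property a subsequence converges narrowly on $[0,T]\times\T$. By the second it converges narrowly on every strip $(s,t)\times\T$, as one sees by cutting off test functions near $s$ and $t$.

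The second property and \eqref{eq:CET} also make the curves $\rho^V$ equicontinuous in the Wasserstein-1 distance, so the Arzel\`a--Ascoli theorem applies. We may now pass to the limit in \eqref{eq:CET} and, by \eqref{eq:DV}, in the bound $\Ent(\rho^V_t\mid\calL_\T)\le2C$.
\end{proof}

\subsubsection{Liminf inequality}
Let $D\rho$ be the distributional derivative of $\rho$ in $x$. The limit functional is
\[
 \bar\scrJ(\rho,\omega)\coloneqq\frac1{4\alpha}\int_{(0,T)\times\T}\Bigl|\alpha\,\frac{dD\rho}{d\rho}+\frac{d\omega}{d\rho}\Bigr|^2d\rho
\]
if $(\rho,\omega)\in\CE(0,T;\T)$, $\omega\ll\rho$ and $D\rho\ll\rho$, and $+\infty$ otherwise. Its zeros solve $\partial_t\rho=\alpha\,\partial_x^2\rho$.

\begin{theorem}[Liminf inequality]\label{thm:diff}
Assume \eqref{eq:ass}, and let $(\rho^V,\omega^V,J^V)\to(\bar\rho,\bar\omega,\bar J)$ narrowly on $(0,T)\times\T$. Then $\bar\omega\ll\bar\rho$, $\bar J\ll\bar\rho$, $D\bar\rho=-2\bar J$, and
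\[
 \liminf_{V\to\infty}\scrI^V(\sigma^V,j^V)\ge\bar\scrJ(\bar\rho,\bar\omega)\,.
\]
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:compact}, $(\bar\rho,\bar\omega)\in\CE(0,T;\T)$. For $\psi\in C_c^1((0,T)\times\T)$, the choice $\varphi=v\psi/V^2$ in \eqref{eq:CE} gives
\[
 V^{-2}\langle\partial_t\psi,\omega^V\rangle+\langle\partial_x\psi,\rho^V\rangle=2\langle\psi,J^V\rangle\,.
\]
Thus $D\bar\rho=-2\bar J$, and $R^V$ converges to $\bar R\coloneqq-(\alpha D\bar\rho+\bar\omega)$.

Let $L\coloneqq\liminf_V\scrI^V(\sigma^V,j^V)$. Passing to the limit in \eqref{eq:omega} and \eqref{eq:R}, we find
\[
 \langle\psi,\mu\rangle-\tfrac12\langle\psi^2,\bar\rho\rangle\le A\qquad\text{for all bounded continuous }\psi\,,
\]
both for $(\mu,A)=(\bar\omega,2\alpha C)$ and for $(\mu,A)=(\bar R,2\alpha L)$. Optimising over multiples of $\psi$ gives $|\langle\psi,\mu\rangle|\le\sqrt{2A}\,\|\psi\|_{L^2(\bar\rho)}$. By the Riesz representation theorem, $\mu=b\,\bar\rho$ with $\langle b^2,\bar\rho\rangle\le2A$. Hence $\bar\omega$ and $\bar R$, and with them $D\bar\rho$ and $\bar J$, are absolutely continuous with respect to $\bar\rho$. For $\mu=\bar R$ the bound on $b$ reads $\bar\scrJ(\bar\rho,\bar\omega)\le L$.
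\end{proof}

Since $\bar\rho=\bar\rho_t\,dt$, the measures $\bar\omega$ and $\bar J$ also have time slices. For almost every $t$ we have $D\bar\rho_t=-2\bar J_t$, so that the density of $\bar\rho_t$ has bounded variation.

\subsection{Hyperbolic limit}
Now fix $V$, let $\lambda\to0$, and set $J^\lambda\coloneqq\sum_vv\,j^\lambda(\cdot,v)$. The limit functional of~\cite{MST} is zero at $(\rho,\omega,J)$ if $J=0$ and $(\rho,\omega)$ is a weak solution of
\begin{equation}\label{eq:wave}
 \partial_t\rho+\partial_x\omega=0\,,\qquad\partial_t\omega+V^2\partial_x\rho=0\,,
\end{equation}
and it is $+\infty$ otherwise. As $\scrI^\lambda\ge0$, the next theorem contains both compactness and the liminf inequality.

\begin{theorem}\label{thm:hyp}
Let $(\sigma^\lambda,j^\lambda)\in\CE(0,T;\Omega_V)$ satisfy $\scrI^\lambda(\sigma^\lambda,j^\lambda)\le C$. Then $J^\lambda\to0$ in total variation. Along a subsequence, $(\rho^\lambda_t,\omega^\lambda_t)$ converges narrowly, uniformly in $t\in[0,T]$, to a weak solution of \eqref{eq:wave} that is Lipschitz in time for the bounded Lipschitz metric and satisfies $|\bar\omega_t|\le V\bar\rho_t$.
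\end{theorem}
\begin{proof}
Finite cost implies $j^\lambda\ge0$. For $\lambda<1$, the constant $\xi=\log(1/\lambda)$ in \eqref{eq:Young} gives
\[
 m_\lambda\coloneqq\int_0^Tj_r^\lambda(\Omega_V)\,dr\le\frac{C+T}{\log(1/\lambda)}\longrightarrow0\,,
\]
which proves the first claim. For $\phi\in C^1(\Omega_V)$, the choice $\varphi_r=S_{t-r}\phi$ in \eqref{eq:CE} yields
\[
 |\langle\phi,\sigma^\lambda_t\rangle-\langle S_t\phi,\sigma^\lambda_0\rangle|\le2\|\phi\|_\infty\,m_\lambda\,.
\]
Choose a subsequence with $\sigma_0^\lambda\to\bar\sigma_0$, and define $\bar\sigma_t\in\calP(\Omega_V)$ by $\langle\phi,\bar\sigma_t\rangle\coloneqq\langle S_t\phi,\bar\sigma_0\rangle$. The set $\{S_t\phi:t\in[0,T]\}$ is compact in $C(\Omega_V)$, so $\sigma_t^\lambda\to\bar\sigma_t$ narrowly, uniformly in $t$. The limit is transported at speed $V$ and solves $\partial_t\bar\sigma+v\,\partial_x\bar\sigma=0$. Its moments \eqref{eq:moments} therefore have the stated properties.
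\end{proof}

\section{Discussion}

The proof of Theorem~\ref{thm:FIR} keeps the curve apart from the dissipation. The curve enters through \eqref{eq:tested}, which is linear in $\sigma$ apart from the cost and so asks for no regularity. The stationary measure enters through \eqref{eq:L2}, which concerns a $C^1$ function. Even the absolute continuity of $\sigma_t$ comes out as a consequence. Beyond the density of smooth test functions, the only approximation left is the scalar truncation in Lemma~\ref{lem:FI}, where the evolution plays no part.

We have not considered the variant of the FIR inequality with a time-dependent reference measure, which is discussed formally in~\cite{MST}.

\appendix

\section{Optimal constants}\label{sec:constants}

This appendix is not needed for the results above. It shows that replacing $L^2$ by $L^p$ in \eqref{eq:L2} gives all inequalities of FIR type. The corresponding $L^p$ bounds for Feynman--Kac semigroups appear in~\cite{Wu00,GLWY09}. For Markov chains, a one-parameter family of FIR inequalities with a modified Fisher information is given in \cite[Theorem~1.6]{HPST20}.

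\begin{prop}
Let $c\ge0$ and $p>0$. The inequality
\begin{equation}\label{eq:cp}
 \Ent(\sigma_t\mid\pi)+c\,\lambda\int_0^t\FI(\sigma_r\mid\pi)\,dr\le\Ent(\sigma_0\mid\pi)+p\,\scrI(\sigma,j)
\end{equation}
holds for all $(\sigma,j)$ and $t$ as in Theorem~\ref{thm:FIR} if and only if $c\le4(1-1/p)$.
\end{prop}
\begin{proof}
\emph{Sufficiency.} The condition forces $p\ge1$. Let $\kappa\coloneqq4(p-1)/p^2$. The Cauchy--Schwarz inequality for $\int_z^ys^{p/2-1}\,ds$ gives the Stroock--Varopoulos inequality
\[
 (y-z)(y^{p-1}-z^{p-1})\ge\kappa\,(y^{p/2}-z^{p/2})^2\qquad\text{for }y,z>0\,.
\]
Take $a$ and $h$ as in the proof of Theorem~\ref{thm:FIR}, and solve \eqref{eq:back} with $1+\kappa(a-1)$ in place of $a$ and with $u_t=e^{h/p}$. Then \eqref{eq:tested} holds with an extra factor $\kappa$ before the integral. With $U\coloneqq u^{p/2}$,
\begin{align*}
 \frac1{p\lambda}\frac{d}{dr}\langle u^p,\pi\rangle
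 &=\tfrac12\bigl\langle(u-u\circ\iota)(u^{p-1}-u^{p-1}\circ\iota),\pi\bigr\rangle+\kappa\,\langle(a-1)U^2,\pi\rangle\\
 &\ge\kappa\,\langle a\,U^2-U\,(U\circ\iota),\pi\rangle\ge0\,,
\end{align*}
the last step being as in \eqref{eq:L2}. Hence $\langle u_0^p,\pi\rangle\le1$ and $p\langle\log u_0,\sigma_0\rangle\le\Ent(\sigma_0\mid\pi)$. Taking suprema as before gives \eqref{eq:cp} with $c=p\kappa=4(1-1/p)$.

\emph{Necessity.} For $\beta\in\R$ and small $\eps>0$, let
\[
 q_r=\eps\,e^{2\lambda\beta r}\,,\qquad\sigma_r=(1+q_rv/V)\,\pi\,,\qquad j_r=\lambda\,(1-\beta q_rv/V)\,\pi\,.
\]
Then $(\sigma,j)\in\CE(0,T;\Omega_V)$. With $Q\coloneqq\int_0^Tq_r^2\,dr$, Taylor expansion gives, up to errors $O(\eps^3)$,
\[
 \Ent(\sigma_T\mid\pi)-\Ent(\sigma_0\mid\pi)=2\lambda\beta Q\,,\qquad\int_0^T\FI(\sigma_r\mid\pi)\,dr=\frac Q2\,,\qquad\scrI(\sigma,j)=\frac\lambda2(1+\beta)^2Q\,.
\]
Letting $\eps\to0$ in \eqref{eq:cp} yields $4\beta+c\le p(1+\beta)^2$. For $\beta=2/p-1$ this is $c\le4(1-1/p)$.
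\end{proof}

\end{document}
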